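\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vk}{\boldsymbol{k}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\allowdisplaybreaks

\title{Deterministic Counting for Log-Concave Holant Problems\\ without a Degree Bound}
\author{Claude}
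\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that approximates the number of $b$-matchings in any simple $n$-vertex graph, to relative error $\eps$, in time $\exp(\poly(b,\log(n/\eps)))$. The time is quasi-polynomial for every fixed $b$, and for $b$ up to a power of $\log n$, whatever the degrees are. The algorithm extends to Holant problems with log-concave signatures. On graphs of maximum degree $\Delta$ we also reduce the exponent in the FPTAS of He, Li, Qiu and Zhang (SODA'25) from $\poly(\Delta^b)$ to $\poly(\Delta)$, uniformly in $b$.

Both results start from an exact three-term recursion for marginal ratios. To handle large degrees, we eliminate the vertices of small marginal ratio in polylogarithmically many rounds, and analyse each round by a random walk on complex signatures.
\end{abstract}

\section{Introduction}

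A Boolean Holant instance with symmetric signatures is a pair $\Phi=(G,\vf)$, where $G=(V,E)$ is a graph and each vertex $v$ carries a sequence $f_v=[f_v(0),f_v(1),\dots]$, called its \emph{signature}. Writing $d_S(v)$ for the number of edges of $S$ at $v$, its \emph{partition function} is
\[
Z_G(\vf)=\sum_{S\subseteq E}\ \prod_{v\in V}f_v(d_S(v)).
\]
When $f_v(j)$ is the indicator of $j\le b$, this is the number of \emph{$b$-matchings} of $G$.

Randomized approximation of this number does not need a degree bound. Jerrum and Sinclair~\cite{JS89} treated $b=1$, and Huang, Lu and Zhang~\cite{HLZ16} treated $b\le7$. Chen and Gu~\cite{CG24} introduced a recursive coupling for all log-concave signatures and used it on bounded-degree graphs. Chen, Chen and Zhang~\cite{CCZ26} then proved degree-free spectral independence, and with it rapid mixing for $b$-matchings on all simple graphs.

Less is known about deterministic algorithms. He, Li, Qiu and Zhang~\cite{HLQZ25} derandomized the coupling of~\cite{CG24} by Moitra's linear programming method~\cite{Moi19}. They obtained a fully polynomial-time approximation scheme (FPTAS) for log-concave signatures on graphs of bounded maximum degree $\Delta$. For $b$-matchings it runs in time $(n/\eps)^{\poly(\Delta^b)}$. The later results on counting from coupling independence~\cite{CFGZZ24} and on zero-freeness from coupling independence~\cite{SS26} also assume bounded degree. For $b=1$ on general graphs, Bayati, Gamarnik, Katz, Nair and Tetali~\cite{BGKNT07} gave a subexponential algorithm, and Yin and Zhang~\cite{YZ26} recently achieved time $n^{O(\log^2(n/\eps))}$. Their algorithm works at a small activity and extrapolates using the Heilmann--Lieb theorem~\cite{HL72}. For $b\ge2$ we know of no earlier deterministic quasi-polynomial algorithm on general graphs.

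We give such an algorithm, and we also improve the exponent for bounded degree. The results are stated in Section~\ref{sec:results} and the ideas are described in Section~\ref{sec:overview}.

\subsection{Main results}\label{sec:results}

\paragraph{$\vb$-matchings}
For $\vb=(b_v)_{v\in V}$, a $\vb$-matching is an edge set $S$ with $d_S(v)\le b_v$ for all $v$. Throughout, graphs are simple and $\poly$ denotes a polynomial with absolute constants.

\begin{theorem}[Informal version of Theorem~\ref{thm:formal-matching}]\label{thm:matching}
If all $b_v\le b$, the number of $\vb$-matchings in any $n$-vertex graph can be approximated deterministically to relative error $\eps$ in time $\exp(\poly(b,\log(n/\eps)))$. On graphs of maximum degree $\Delta$ it can be approximated in time $(n/\eps)^{\poly(\Delta)}$, for arbitrary $\vb$.
\end{theorem}

By taking complements, the same bounds hold for $\vb$-edge covers, which are the sets with $d_S(v)\ge b_v$ for all $v$. The parameter $b$ is then $\max_v(\deg(v)-b_v)$.

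\paragraph{Holant problems with log-concave signatures}
A non-negative sequence $f$ is \emph{log-concave} if its support is an interval and $f(j)^2\ge f(j-1)f(j+1)$ for all $j\geq1$.

\begin{condition}\label{cond}
For positive integers $b$ and $\Lambda$, every signature $f_v$ of the instance is log-concave and satisfies $f_v(0)>0$, $f_v(j)=0$ for $j>b$, and $f_v(j)\le\Lambda f_v(0)$ for all $j$.
\end{condition}

\begin{theorem}[Informal version of Theorem~\ref{thm:formal-holant}]\label{thm:holant}
Under Condition~\ref{cond}, the partition function on any $n$-vertex graph can be approximated deterministically to relative error $\eps$ in time $\exp(\poly(b,\Lambda,\log(n/\eps)))$. On graphs of maximum degree $\Delta$ it can be approximated in time $(n/\eps)^{\poly(\Delta,\Lambda)}$.
\end{theorem}

The main theorem of~\cite{HLQZ25} fixes $\Delta$ and a bound $r$ on $f_v(1)/f_v(0)$. Such instances satisfy Condition~\ref{cond} with $b=\Delta$ and $\Lambda=\lceil r\rceil^\Delta$, so Theorem~\ref{thm:holant} contains that theorem. The exponent in~\cite{HLQZ25} is $\poly(\Delta,1/B)$, where
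\[
1/B=\max_v\sum_j\binom{\deg(v)}{j}\frac{f_v(j)}{f_v(0)}\,r_{\max}^j,\qquad r_{\max}=\max_v \frac{f_v(1)}{f_v(0)}.
\]
One can always take $\Lambda=\lceil1/B\rceil$. For $\vb$-matchings $\Lambda=1$, while $1/B$ can be exponential in $\Delta$.

Rapidly decaying signatures can be truncated, so the theorem also reaches models with no hard constraint. In the next example each pair of adjacent selected edges is penalized by a factor $\theta$.

\begin{corollary}\label{cor:soft}
Fix rationals $\lambda>0$ and $0<\theta<1$, and let $f_v(j)=\lambda^j\theta^{\binom j2}$ for all $v$. On any graph, the partition function can be approximated deterministically in time $\exp(\log^{O(1)}(n/\eps))$.
\end{corollary}

The ideal result would be an FPTAS on all graphs with no bound on $b$, and we do not reach it. Our time on general graphs is quasi-polynomial, and it is exponential in a power of $b$. To our knowledge an FPTAS is open even for $b=1$, where the bound of~\cite{YZ26} is better than ours.

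\subsection{Overview of our techniques}\label{sec:overview}

\subsubsection{A recursion for marginal ratios}
Let $R_v$ be the marginal ratio of a half-edge attached to $v$. Deleting one edge at $v$ expresses $R_v$ exactly through three ratios of the same kind. The logarithmic derivatives of this formula are, up to sign, the transition probabilities of the Chen--Gu coupling, provided the edge is \emph{amenable} in the sense of~\cite{HLQZ25}. That paper uses a linear program because the amenable edge is unknown. We instead evaluate the formula in interval arithmetic for every edge and intersect the results.

The earlier analyses stop the coupling when all edges at a vertex are unselected, which may be exponentially unlikely. We show that its expected length is polynomial in $\Delta$ and $\Lambda$. The proof uses two ideas that also appear in~\cite{CCZ26}: the coupling changes the degree vector in only one place, and an edge indicator can be replaced by a function of the degrees of its endpoints.

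\subsubsection{Eliminating light vertices}
Call $v$ \emph{light} if $R_v$ is below an inverse polylogarithmic threshold. The other vertices span a subgraph of polylogarithmic degree, which the first algorithm can handle. In the mean-field approximation, a light vertex $v$ is replaced by half-edges of weight $R_v$ at its neighbours. We turn this into an exact identity in which the weight is a random \emph{complex} number with mean $R_v$. Positive representations of complex functionals are a known device in lattice field theory~\cite{Wei02}. Here positivity means that errors are averaged and not amplified.

We remove the light vertices in polylogarithmically many rounds. The algorithm goes through the rounds backwards and maintains a Taylor polynomial of $\log Z$ as a function of the signatures. Each round is a Barvinok-type expansion~\cite{Bar16}. The difficulty is that losing a constant factor per round in the radius of validity would cost a power of $n$ overall. Two facts prevent this. The random weights are small, so their total effect is concentrated, and the resulting mean-field map is non-expansive to first order.

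\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:recursion} develops the recursion, and Section~\ref{sec:elimination} analyses one round of elimination. Section~\ref{sec:estimators} gives the two marginal ratio estimators, and Section~\ref{sec:counting} derives the main theorems. Three proofs are deferred to Appendix~\ref{sec:omitted}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The integer $n\ge2$ bounds the number of vertices, and $N(v)$ is the neighbourhood of $v$. Inputs are rational, and $|\Phi|$ is their bit length. The letter $C$ denotes absolute constants that may change from line to line. We write $x=e^{\pm\eps}y$ for $|\log(x/y)|\le\eps$.

All real instances satisfy Condition~\ref{cond}. The \emph{capacity} $b_v$ is the largest $j$ with $f_v(j)>0$; it may exceed the degree. The \emph{ratios} $\rho_v(j)=f_v(j+1)/f_v(j)$, for $0\le j\le b_v$, are non-increasing in $j$ and at most $\Lambda$. The \emph{Gibbs distribution} chooses $S$ with probability proportional to its term in $Z_G(\vf)$.

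The \emph{shift} is $(\partial f)(j)=f(j+1)$, and $\partial_v$ applies it at $v$. We write $\partial^{\vs}=\prod_v\partial_v^{s_v}$, and $\partial^U=\prod_{u\in U}\partial_u$ for a set $U$. The \emph{marginal ratio} at $v$ is
\[
R_v=R_v(G,\vf)=\frac{Z_G(\partial_v\vf)}{Z_G(\vf)}=\E\big[\rho_v(d_S(v))\big].
\]
For $0<z\le1$, the \emph{tilt} $\vf^{[z]}$ has entries $z^jf_v(j)$. Condition~\ref{cond} is preserved by deletions, by tilts, and by shifts at vertices of positive capacity.

A \emph{complex signature vector} $\vg$ has complex entries and the same supports as $\vf$. Its ratios are $\rho^{\vg}_v(j)$. We put
\[
\dist(\vg,\vg')=\max_{v,\ j<b_v}\big|\log\rho_v^{\vg}(j)-\log\rho_v^{\vg'}(j)\big|.
\]
All ratios we meet have small argument, and their logarithms are principal.

\subsection{Properties of Holant instances}
Splitting the sum according to an edge $e=uv$ gives
\begin{equation}\label{eq:edge}
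Z_G(\vf)=Z_{G-e}(\vf)+Z_{G-e}(\partial_u\partial_v\vf).
\end{equation}
If $b_v\ge1$, the right side equals $Z_{G-e}(\vf)\,\big(1+R_v(G-e,\vf)R_u(G-e,\partial_v\vf)\big)$. Deleting the edges one at a time proves the following.

\begin{lemma}\label{lem:reduction}
$Z_G(\vf)$ is the product of $\prod_vf_v(0)$ and at most $n^2/2$ factors $1+RR'$, where $R,R'$ are marginal ratios of shifts of $\vf$ on subgraphs of $G$. Estimates of these ratios within $e^{\pm\eps/(2n^2)}$ give $Z_G(\vf)$ to relative error $\eps\in(0,1)$.
\end{lemma}

We will often use
\[
F(a_0,a_1,a_2)=a_0\,\frac{1+a_1a_2}{1+a_0a_2},\qquad p=\frac{a_0a_2}{1+a_0a_2},\qquad p'=\frac{a_1a_2}{1+a_1a_2}.
\]
Differentiation gives
\begin{equation}\label{eq:dF}
\mathrm d\log F=(1-p)\,\mathrm d\log a_0+p'\,\mathrm d\log a_1-(p-p')\,\mathrm d\log a_2.
\end{equation}
If $0\le a_1\le a_0$ and $a_2\geq0$, then $1-p$, $p'$ and $p-p'$ form a probability vector.

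Attaching a half-edge of weight $t$ replaces $f$ by $(1+t\partial)f$.

\begin{lemma}\label{lem:half}
Let $f$ satisfy Condition~\ref{cond}, and let $f'=\prod_i(1+t_i\partial)f$ with all $t_i>0$.
\begin{enumerate}
\item[(1)] $f'$ satisfies Condition~\ref{cond} and has the same support as $f$.
\item[(2)] Each log-ratio of $f'$, as a function of the log-ratios of $f$ and the numbers $\log t_i$, has gradient of $\ell_1$-norm at most $1$.
\item[(3)] If all $t_i\le1/\Lambda$, then $f'(1)/f'(0)\le3b/(1/\Lambda+\sum_it_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
One half-edge changes $\rho(j)$ into $F(\rho(j),\rho(j+1),t)\in[\rho(j+1),\rho(j)]$. This gives (1), and (2) follows from \eqref{eq:dF}.

For (3), choose a set $U$ of indices with probability proportional to $f(|U|)\prod_{i\in U}t_i$. Then $f'(1)/f'(0)=\E[\rho(|U|)]\le\Lambda$ and $\Pr[i\in U]=t_i\E[\mathbf 1_{i\notin U}\,\rho(|U|)]$. Summing over $i$,
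\[
\E[\rho(|U|)]\sum_it_i=\E|U|+\E\Big[\rho(|U|)\sum_{i\in U}t_i\Big]\le2b.
\]
Adding $\E[\rho(|U|)]/\Lambda\le1$ proves (3).
\end{proof}

\section{The Ratio Recursion}\label{sec:recursion}

\subsection{The recursion and its walk}
Fix an instance $(G,\vf)$. A \emph{state} is a triple $x=(H,\vs,v)$, where $H$ is a spanning subgraph, $0\le s_u\le b_u$ for all $u$, and $s_v<b_v$. Its value is $R(x)=R_v(H,\partial^{\vs}\vf)>0$. An edge $e=uv$ of $H$ is \emph{live} if $s_u<b_u$. If there is no live edge, then $x$ is \emph{terminal} and $R(x)=\rho_v(s_v)$. Let $1_v$ be the unit vector at $v$. For a live edge $e=uv$, put
\[
x_0=(H-e,\vs,v),\qquad x_1=(H-e,\vs+1_u+1_v,v),\qquad x_2=(H-e,\vs+1_v,u),
\]
and $a_i=R(x_i)$. If $x_1$ is not a state, set $a_1=0$. Applying \eqref{eq:edge} to the numerator and denominator of $R(x)$ gives
\begin{equation}\label{eq:recursion}
R(x)=F(a_0,a_1,a_2).
\end{equation}
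The numbers $p=p_e$ and $p'=p'_e$ are the probabilities of $e\in S$ under the shifts $\vs$ and $\vs+1_v$. The edge is \emph{amenable} if $p'_e\le p_e$.

The law of $d_S(v)$ under $\vs+1_v$ is its law under $\vs$ reweighted by a non-increasing function. It is therefore stochastically smaller. Hence the \emph{margin}
\begin{equation}\label{eq:margin}
m(x)=\sum_{e\text{ live}}(p_e-p'_e),
\end{equation}
which is the difference of the two means, is non-negative. It also bounds the total variation distance between the two laws. In particular, every non-terminal state has an amenable edge.

Fix an amenable edge for each non-terminal state. The \emph{walk} moves from $x$ to $x_0,x_1,x_2$ with probabilities $1-p$, $p'$, $p-p'$, and stops at a terminal state. This is the coupling of~\cite{CG24} written in terms of states. Let $\pi_x(w)$ be the probability that the walk from $x$ stops at vertex $w$.

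For a function $\Xi$ on $\prod_u\{0,\dots,b_u\}$, let $\E_{H,\vs}\Xi$ be the Gibbs expectation of $\Xi(\vs+d_S)$ in the instance $(H,\partial^{\vs}\vf)$. Put
\[
D_x\Xi=\E_{H,\vs+1_v}\Xi-\E_{H,\vs}\Xi,\qquad \Lip_w(\Xi)=\max_{\vk:\,k_w<b_w}|\Xi(\vk+1_w)-\Xi(\vk)|.
\]

\begin{lemma}\label{lem:transport}
For every state $x$ and every $\Xi$, we have $|D_x\Xi|\le\sum_w\pi_x(w)\Lip_w(\Xi)$. In particular, the gradient of $\log R(x)$ in the log-ratios of $\vf$ has $\ell_1$-norm at most $1$. Thus $R(x)$ changes by a factor $e^{\pm\dist(\vf,\vf')}$ between real instances $\vf,\vf'$ with the same supports.
\end{lemma}
\begin{proof}
At a terminal state the law of $S$ is the same under both shifts, so $|D_x\Xi|\le\Lip_v(\Xi)$. Otherwise, conditioning both expectations on whether $e\in S$ gives
\[
D_x\Xi=(1-p)D_{x_0}\Xi+p'D_{x_1}\Xi-(p-p')D_{x_2}\Xi.
\]
The first claim follows by induction on the number of edges.

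The derivative of $\log R(x)$ in a direction $(\lambda_{u,j})$ is $D_x\Xi$ for $\Xi(\vk)=\sum_u\sum_{j<k_u}\lambda_{u,j}$, and $\Lip_w(\Xi)\le\|\lambda\|_\infty$. Finally, a segment between two real instances, taken in log-ratios, consists of log-concave instances.
\end{proof}

\subsection{The length of the walk}

\begin{lemma}\label{lem:length}
If $G$ has maximum degree $\Delta\ge1$, the walk from any state takes at most $5b\Delta^2\Lambda^2$ steps in expectation.
\end{lemma}
\begin{proof}
For an edge $e=uv$ define
\[
\chi_e(\vk)=\sum_{l\ge1}(-1)^{l-1}\frac{f_u(k_u+l)f_v(k_v+l)}{f_u(k_u)f_v(k_v)}.
\]
By log-concavity, $|\chi_e|\le\Gamma:=b\Lambda^2$. If $e$ is an edge of $H$, then
\[
\E_{H,\vs}\chi_e=\sum_{l\ge1}(-1)^{l-1}\frac{Z_H(\partial_u^l\partial_v^l\partial^{\vs}\vf)}{Z_H(\partial^{\vs}\vf)}=\frac{Z_{H-e}(\partial_u\partial_v\partial^{\vs}\vf)}{Z_H(\partial^{\vs}\vf)}=\Pr[e\in S],
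\]
because the sum telescopes by \eqref{eq:edge}.

Given a state $x=(H,\vs,v)$, let $\Xi(\vk)=k_v-\sum_{e\in E(H),\,e\ni v}\chi_e(\vk)$. Then $\E_{H,\vs'}\Xi=s'_v$ for every $\vs'$, so $D_x\Xi=1$. Put $\omega(v,v)=3\Delta\Gamma$, put $\omega(v,w)=2\Gamma$ for $w\in N(v)$, and put $\omega(v,w)=0$ otherwise. Then $\Lip_w(\Xi)\le\omega(v,w)$, and Lemma~\ref{lem:transport} gives $\sum_w\pi_x(w)\omega(v,w)\ge1$.

Now let $w^*$ be the final vertex of a walk from any state. The Markov property at the first visit to $v$ gives $\Pr[\text{the walk visits }v]\le\E[\omega(v,w^*)]$. Summing over $v$, the expected number of visited vertices is at most $5\Delta\Gamma$. Each step deletes an edge at the current vertex, so at most $\Delta$ steps are taken from any one vertex.
\end{proof}

\subsection{Bounds independent of the degree}
The next two lemmas are proved in Appendix~\ref{sec:omitted}. Throughout the paper,
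\[
K=4b\Lambda^2,\qquad\delta=\frac1{200b^2}.
\]

\begin{lemma}\label{lem:bounds}
For every vertex $v$ with $b_v\ge1$:
\begin{enumerate}
\item[(1)] $\rho_v(0)\ge R_v\ge\rho_v(0)\big/\big(1+\rho_v(0)\sum_{u\in N(v)}\rho_u(0)\big)$;
\item[(2)] $\sum_{u\in N(v)}R_u\le b/R_v+b\Lambda$;
\item[(3)] $Z_G(\partial_v^l\vf)/Z_G(\vf)\le(KR_v)^l$ for all $l\ge0$.
\end{enumerate}
\end{lemma}

We also need a zero-free region in the signatures whose width does not depend on the degree. Such regions were obtained from the zeros of local polynomials in~\cite{HL72,Wag09}. Our proof is an induction on complex deviations, in the style of~\cite{PR19,LSS19}, and we make no attempt to optimize $\delta$. Write $R(x;\vg)$ for the value of a state with $\vg$ in place of $\vf$.

\begin{lemma}\label{lem:zero-free}
Suppose $\dist(\vg,\vf)\le\eps\le\delta$.
\begin{enumerate}
\item[(1)] $Z_H(\partial^{\vs}\vg)\ne0$ for every spanning subgraph $H$ and every $\vs\le\vb$. Every state satisfies $R(x;\vg)=e^\ell R(x)$ with $|\ell|\le2\eps$.
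\item[(2)] If $g_v(0)=f_v(0)$ for all $v$, the holomorphic branch of $\log(Z_G(\vg)/Z_G(\vf))$ that vanishes at $\vf$ has modulus at most $n^2$.
\item[(3)] If $\vg$ and $\vg'$ are within $\delta/2$ of $\vf$, then $|R(x;\vg)-R(x;\vg')|\le5R(x)\dist(\vg,\vg')$.
\end{enumerate}
\end{lemma}

\section{Eliminating Light Vertices}\label{sec:elimination}

Fix an instance $(G,\vf)$ with all capacities positive, and abbreviate $\rho_u=\rho_u(0)$. For a sufficiently small absolute rational constant $c_0>0$, put
\[
\eta=c_0b^{-5}\Lambda^{-4},\qquad\kappa=40K\eta.
\]
Then $b\kappa/\delta$ and $K^2\eta$ are as small as we wish. Let $\cD(\eps)$ be the set of complex signature vectors with $|\log(g_u(j)/f_u(j))|\le\eps$ for all $u$ and $j\le b_u$. Points of $\cD(2\kappa)$ are within distance $4\kappa\le\delta/2$ of $\vf$.

\begin{definition}
Let $0<\gamma\le1$. A set $B\subseteq V$ with positive weights $(t_v)_{v\in B}$ is \emph{$\gamma$-sparse} if
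\[
R_v\le\tfrac32t_v\ \text{ and }\ \Lambda t_v\le\gamma\quad(v\in B),\qquad\quad \rho_u\sum_{v\in B\cap N(u)}t_v\le\eta\quad(u\in V).
\]
\end{definition}

For $W\subseteq V$, regard $Z_W=Z_{G[W]}$ as a function of the whole vector $\vg$. Let $T_v(\tau)$ apply $1+\tau\partial$ to the signature of every neighbour of $v$ in $G$. For a holomorphic function $\cZ$ define
\[
(\cA_v\cZ)(\vg)=\sum_jg_v(j)\,[\tau^j]\,\cZ(T_v(\tau)\vg),
\]
where $[\tau^j]$ extracts a Taylor coefficient at $0$. Summing over the selected edges at $v$ shows that $\cA_vZ_W=Z_{W+v}$ for $v\notin W$.

\subsection{A random walk on complex signatures}
Let $B$ be $\gamma$-sparse and $W=V\setminus B$. For $v\in B$, let $N_v$ be any number within relative error $1/20$ of $Z_{W+v}(\vf)/Z_W(\vf)$. For an ordered subset $A=(v_1,\dots,v_m)$ of $B$, put
\[
\cA_v^z=1-z+z\cA_v/N_v,\qquad\cA_A^z=\cA_{v_1}^z\cdots\cA_{v_m}^z.
\]
The parameter $z$ will be used for Taylor expansion.

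\begin{lemma}\label{lem:walk}
Let $|z|\le2$ and $\vg\in\cD(\kappa)$. There is a random sequence
\[
\vg^0=\vg,\qquad\vg^i=T_{v_i}(\tau_i)\vg^{i-1}\in\cD(2\kappa),\qquad|\tau_i|=20Kt_{v_i},
\]
such that every $\varphi$ holomorphic near $\cD(2\kappa)$ satisfies
\begin{equation}\label{eq:representation}
\cA_A^z(\varphi Z_W)(\vg)=\cA_A^zZ_W(\vg)\cdot\E[\varphi(\vg^m)].
\end{equation}
Moreover:
\begin{enumerate}
\item[(1)] $\cA_A^zZ_W/Z_W$ is a product of $m$ functions of $(z,\vg)$, each holomorphic and within $1/4$ of $1$.
\item[(2)] Let $z=1$ and $G_i=G[W\cup\{v_i,\dots,v_m\}]$. Given the past, the law of $\tau_i$ is determined by $G_i,v_i,t_{v_i}$ and $\vg^{i-1}$, and its mean is $R_{v_i}(G_i,\vg^{i-1})$.
\item[(3)] $R_v(G-B',\vf)\le2t_v$ for all $v\in B$ and $B'\subseteq B\setminus\{v\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|B|$, noting that subsets of $B$ are $\gamma$-sparse. First observe that \eqref{eq:representation}, with $z=1$, $A=B$ and $\varphi=R_u(G[W],\cdot)$, gives
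\begin{equation}\label{eq:mean}
R_u(G,\vg)=\E\big[R_u(G[W],\vg^m)\big]\qquad(u\in W).
\end{equation}
For $\vg=\vf$, Lemma~\ref{lem:zero-free} then gives $R_u(G[W],\vf)\le\frac43R_u(G,\vf)$. Applying this to the smaller set $B'$ proves (3).

Call $\vg$ \emph{$A$-admissible} if, for all $u$ and $j\le b_u$,
\[
|\log(g_u(j)/f_u(j))|+40K\rho_u\sum_{v\in A\cap N(u)}t_v\le2\kappa.
\]
All points of $\cD(\kappa)$ are $A$-admissible. We prove the remaining claims for every $A$-admissible $\vg$, by an inner induction on $m$. The case $m=0$ follows from Lemma~\ref{lem:zero-free}.

Let $v=v_1$ and $A'=(v_2,\dots,v_m)$. For $u\in N(v)$, the map $T_v(\tau)$ multiplies $g_u(j)$ by $1+\tau\rho_u^{\vg}(j)$. The logarithm of this factor has modulus at most $2|\tau|\rho_u$ when $|\tau|\le20Kt_v$. So $T_v(\tau)\vg$ is $A'$-admissible for these $\tau$. Put
\[
\cZ=\cA_{A'}^zZ_W,\qquad\psi=\cA_{A'}^z(\varphi Z_W)/\cZ.
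\]
By induction, $\cZ$ is nonzero and $\psi$ is holomorphic near the $A'$-admissible points. Multiplying out the series in $\tau$ gives
\begin{equation}\label{eq:leibniz}
\cA_v(\psi\cZ)(\vg)=\sum_{l=0}^{b_v}Y_l\cdot[\tau^l]\psi(T_v(\tau)\vg),\qquad Y_l=\sum_jg_v(j+l)[\tau^j]\cZ(T_v(\tau)\vg).
\end{equation}

We estimate $Y_l$. Let $\varphi_l(\vg)=Z_{W+v}(\partial_v^l\vg)/Z_W(\vg)$. The function $\cZ$ is a linear combination of the $Z_{W\cup S}$ with $S\subseteq A'$. Both $Y_l$ and $\cA_{A'}^z(\varphi_lZ_W)(\vg)$ equal the same combination of the numbers $Z_{W\cup S+v}(\partial_v^l\vg)$. By induction, $Y_l/\cZ(\vg)$ is therefore an average of values of $\varphi_l$ on $\cD(2\kappa)$. Now
\[
\varphi_l(\vg)=\sum_{U\subseteq N(v)\cap W}g_v(|U|+l)\,\frac{Z_W(\partial^U\vg)}{Z_W(\vg)}.
\]
Each quotient in a nonzero term is a product of at most $b$ marginal ratios. By Lemma~\ref{lem:zero-free}, on $\cD(2\kappa)$ each term is its value at $\vf$ times $e^\zeta$ with $|\zeta|\le10b\kappa$. So $Y_l/\cZ(\vg)$ is within relative error $1/20$ of $\varphi_l(\vf)$. Also $\varphi_l(\vf)\le(2Kt_v)^l\varphi_0(\vf)$, by Lemma~\ref{lem:bounds}(3) in $G[W+v]$ and by (3).

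Consequently \eqref{eq:leibniz} yields
\[
\cA_v^z(\psi\cZ)(\vg)=\cZ(\vg)\sum_{l=0}^{b_v}\alpha_l\,[\tau^l]\psi(T_v(\tau)\vg),
\]
where the $\alpha_l$ do not depend on $\varphi$, $|\alpha_0-1|\le1/4$, and $|\alpha_l|\le3(2Kt_v)^l$ for $l\ge1$. Taking $\varphi=1$ shows that $\alpha_0=\cA_A^zZ_W(\vg)/\cZ(\vg)$, which proves (1).

Put $q_l=\alpha_l/\alpha_0$. On the circle $|\tau|=20Kt_v$ we have $\sum_{l\ge1}|q_l\tau^{-l}|\le4/9$. Hence
\[
1+2\operatorname{Re}\sum_{l=1}^{b_v}q_l\tau^{-l}
\]
is a probability density with respect to the uniform measure on that circle. Draw $\tau_1$ from it. Then $\E[\tau_1^l]=q_l$ for $l\le b_v$, and $\E[\tau_1^l]=0$ for $l>b_v$. Thus
\[
\cA_A^z(\varphi Z_W)(\vg)=\cA_A^zZ_W(\vg)\cdot\E[\psi(T_v(\tau_1)\vg)].
\]
Continuing with the sequence for $A'$ proves \eqref{eq:representation}. When $z=1$ we have $q_l=Z_{G_1}(\partial_v^l\vg)/Z_{G_1}(\vg)$, which proves (2).
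\end{proof}

\subsection{The mean-field map}
Take $z=1$ and let $A$ list all of $B$. Define
\[
\Psi(\vg)=\prod_{v\in B}T_v\big(R_v(G,\vg)\big)\,\vg.
\]
For $\vg\in\cD(\kappa)$ the weights have modulus at most $2t_v$, so $\Psi(\vg)\in\cD(2\kappa)$.

\begin{lemma}\label{lem:concentration}
Let $\log(2n)\le J\le1/\gamma$.
\begin{enumerate}
\item[(1)] For $\vg\in\cD(\kappa)$, we have $\dist(\vg^m,\Psi(\vg))\le C\sqrt{\gamma J}$ with probability at least $1-e^{-J}$.
\item[(2)] For $u\in W$, we have $R_u(G[W],\Psi(\vf))=e^{\pm C\sqrt{\gamma J}}R_u(G,\vf)$.
\item[(3)] If $\dist(\vg,\vf)\le h\le\kappa/(2b)$, then $\dist(\Psi(\vg),\Psi(\vf))\le h+16b^2h^2/\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu_i=R_{v_i}(G_i,\vg^{i-1})$ be the conditional mean of $\tau_i$, and let $\bar\tau_i=R_{v_i}(G,\vg)$. By Lemma~\ref{lem:walk}(2), the first $i-1$ steps form the sequence for the sparse set $\{v_1,\dots,v_{i-1}\}$. So \eqref{eq:mean} gives $\E\mu_i=\bar\tau_i$. Define $\bar\vg^i$ like $\vg^i$, with the $\bar\tau_j$ in place of the $\tau_j$. Then $\bar\vg^m=\Psi(\vg)$. Put
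\[
D=\max_i\dist(\vg^i,\bar\vg^i),\qquad M=\max_{u,i}\rho_u\Big|\sum_{j\le i,\ v_j\in N(u)}(\tau_j-\mu_j)\Big|.
\]

Give the signatures at $u$ the norm $\max_j|g(j)|/f_u(j)$. Then $\partial$ has operator norm at most $\rho_u$. Summing logarithms over the $j\le i$ with $v_j\in N(u)$,
\[
\prod_j(1+\tau_j\partial)=\exp\Big(\partial\sum_j\tau_j+\mathcal E\Big),\qquad\|\mathcal E\|\le\rho_u^2\sum_j|\tau_j|^2\le400K^2\eta\gamma\le\gamma.
\]
The same holds for the $\bar\tau_j$, and both exponents have norm at most $2$. Hence
\[
D\le C\gamma+C\max_{u,i}\rho_u\Big|\sum_{j\le i,\ v_j\in N(u)}(\tau_j-\bar\tau_j)\Big|.
\]
By Lemmas~\ref{lem:zero-free}(3) and~\ref{lem:walk}(3), $\mu_i$ is within $10t_{v_i}D$ of the deterministic number $R_{v_i}(G_i,\bar\vg^{i-1})$. Taking expectations and subtracting, $|\mu_i-\bar\tau_i|\le10t_{v_i}(D+\E D)$. Therefore
\[
D\le C\big(\gamma+M+10\eta(D+\E D)\big).
\]
Since $\eta$ is small, this gives first $\E D\le C(\gamma+\E M)$ and then $D\le C(\gamma+M+\E M)$.

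The sums defining $M$ are martingales. The squares of their increment bounds add up to at most $1600K^2\eta\gamma\le\gamma$. Azuma's inequality for the real and imaginary parts gives $\Pr[M\ge y]\le4n^2e^{-y^2/(4\gamma)}$. This proves (1), and also $\E D\le C\sqrt{\gamma J}$.

For (2), equation \eqref{eq:mean} and Lemma~\ref{lem:zero-free}(3) bound the difference of the two marginal ratios by $5R_u(G[W],\vf)\,\E D$. Both are within a factor $2$ of $R_u(G[W],\vf)$, so (2) follows.

For (3), regard $\Psi$ as a map on log-ratios. It is holomorphic on the polydisc of radius $\kappa/b$ about $\vf$, where its values are within $8\kappa$ of $\Psi(\vf)$. Its derivative at $\vf$ has $\ell_\infty$ operator norm at most $1$, by Lemmas~\ref{lem:transport} and~\ref{lem:half}(2). By Cauchy's estimates, the terms of order at least two contribute at most $16\kappa(bh/\kappa)^2$.
\end{proof}

\section{The Marginal Ratio Estimators}\label{sec:estimators}

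\subsection{Graphs of bounded degree}

\begin{theorem}\label{thm:bounded}
Suppose the instance satisfies Condition~\ref{cond} and has maximum degree $\Delta\geq1$. Let $T=20b\Delta^2\Lambda^2$ and $\eps\in(0,1)$. Each $R_v$ can be computed deterministically within $e^{\pm\eps}$ in time
\[
\poly(|\Phi|)\cdot(3\Delta)^{O(T^2\log T+T\log(1/\eps))}.
\]
\end{theorem}
\begin{proof}
We assign to each state an interval containing $R(x)$. Its \emph{error} is the largest value of $|\log(y/R(x))|$ on the interval. Terminal states always receive their exact value.

One \emph{refinement} replaces the interval at a non-terminal state $x$ as follows. For each live edge, take the range of $F$ over the product of the intervals at $x_0,x_1,x_2$. Then intersect these ranges. By \eqref{eq:recursion}, the result contains $R(x)$. Each range is computed at the corners of its box, since $F$ is monotone in each variable separately.

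Suppose all errors are at most $\eps'$, and consider the amenable edge used by the walk. The function $y\mapsto\log(1+e^y)$ has second derivative in $[0,1/4]$. So by \eqref{eq:dF}, the new error at $x$ is at most the expected old error after one step of the walk, plus $\eps'^2/2$.

Let $\eps_*=1/(8T)$, and suppose all errors are initially at most $\eps'\le\eps_*$. By induction, after $j\le T$ refinements the error at $x$ is at most
\[
\eps'\,\Pr[\text{the walk from $x$ takes more than $j$ steps}]+2j\eps'^2\le2\eps'.
\]
For $j=T$ this is at most $\eps'/2$, by Lemma~\ref{lem:length} and Markov's inequality.

To obtain initial intervals, start at the tilt $z=\eps_*/(\Delta\Lambda)$. There Lemma~\ref{lem:bounds}(1) supplies intervals with error at most $\eps_*$. Refine $T$ times, multiply $z$ by at most $1+\eps_*/4$, and widen every interval by that factor on both sides. By Lemma~\ref{lem:transport}, the new intervals are valid and have error at most $\eps_*$. We reach $z=1$ after $O(T\log T)$ such stages. Then $T\lceil\log_2(1/\eps)\rceil$ further refinements give error at most $\eps$.

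Evaluate the required interval recursively. The depth is $O(T^2\log T+T\log(1/\eps))$ and each call makes at most $3\Delta$ calls. In exact arithmetic, bit lengths grow by a constant factor per level.
\end{proof}

\subsection{Arbitrary graphs}

\begin{theorem}\label{thm:general}
Under Condition~\ref{cond}, for $\eps\in(0,1)$, all $R_v$ can be computed deterministically within $e^{\pm\eps}$ in time $\poly(|\Phi|)\exp(\poly(b,\Lambda,\log(n/\eps)))$.
\end{theorem}

Delete the vertices of capacity $0$, which does not affect the other ratios. Let $\beta=\eta/(20b)$, and let $L$ be the least integer with $(1+\beta)^{L-1}\ge n/\beta$. Choose a sufficiently small rational constant $c_1$ and then a sufficiently large constant $C_1$. Define, in this order,
\begin{gather*}
h=\frac{c_1\kappa}{b^2L},\qquad\xi=\frac{c_1h}{L},\qquad k=\big\lceil C_1(L+\log(nb\Lambda/\eps))^2\big\rceil,\\
\sigma=(4h/\delta)^k,\qquad J=\lceil\log(1/\sigma)\rceil,\qquad\gamma=\frac{c_1\xi^2}{L^2J}.
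\end{gather*}
All of $L,k,J,1/h,1/\xi,1/\gamma$ are at most $\poly(b,\Lambda,\log(n/\eps))$. Note that $\xi$ does not depend on $\eps$.

We first assume that rational \emph{advice} $t_v=e^{\pm\xi}R_v$ is given for every $v$. This assumption is removed at the end. Call $v$ \emph{light} if $t_v\le\gamma/\Lambda$. The following discrepancy lemma is proved in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:partition}
In time polynomial in $L$ and the length of the data, the light vertices can be partitioned into $B_1,\dots,B_L$ so that the sums $x_{u,i}=\sum_{v\in B_i\cap N(u)}t_v$ satisfy
\[
x_{u,i}\le\frac{\eta}{5b}\Big(\frac1\Lambda+\sum_{j<i}x_{u,j}\Big)\qquad(u\in V,\ 1\le i\le L).
\]
\end{lemma}

From now on, $G_i=G-(B_1\cup\dots\cup B_i)$. Define the \emph{centres} by $\vf_0=\vf$ and $\vf_i=\prod_{v\in B_i}T_v(t_v)\vf_{i-1}$, restricted to $G_i$. They satisfy Condition~\ref{cond} by Lemma~\ref{lem:half}. Let $\Psi_i$ be the mean-field map for $B_i$ in $G_{i-1}$, restricted to $G_i$.

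\begin{lemma}\label{lem:centres}
The set $B_i$ is $\gamma$-sparse in $(G_{i-1},\vf_{i-1})$, and $\dist(\Psi_i(\vf_{i-1}),\vf_i)\le4\xi$. The graph $G_L$ has maximum degree $O(b\Lambda^2/\gamma^2)$.
\end{lemma}
\begin{proof}
Consider the ideal centres $\vf_0^\circ=\vf$ and $\vf_i^\circ=\Psi_i(\vf_{i-1}^\circ)$. We claim that
\[
R_v(G_i,\vf_i^\circ)=e^{\pm(1+i/L)\xi}\,t_v\qquad(v\in V(G_i)).
\]
This holds for $i=0$. Suppose it holds below $i$. Then each half-edge used to form $\vf_{i-1}^\circ$ has weight $e^{\pm2\xi}t_v$ for the corresponding $v$. By Lemma~\ref{lem:half}(3), the first ratio of $\vf_{i-1}^\circ$ at $u$ is at most $5b/(1/\Lambda+\sum_{j<i}x_{u,j})$. So $B_i$ is $\gamma$-sparse in $(G_{i-1},\vf_{i-1}^\circ)$ by Lemma~\ref{lem:partition}. Since $C\sqrt{\gamma J}\le\xi/L$, Lemma~\ref{lem:concentration}(2) proves the claim for $i$.

The vectors $\vf_i$ and $\vf_i^\circ$ arise from $\vf$ by half-edges whose weights agree within $e^{\pm2\xi}$. Lemma~\ref{lem:half}(2) gives $\dist(\vf_i,\vf_i^\circ)\le2\xi$. Lemma~\ref{lem:transport} then gives $R_v(G_i,\vf_i)=e^{\pm4\xi}t_v$. Sparsity at $\vf_{i-1}$ follows as above, and the distance bound follows from Lemma~\ref{lem:half}(2).

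Finally, every vertex of $G_L$ has $R_v(G,\vf)\ge\gamma/(2\Lambda)$. Apply Lemma~\ref{lem:bounds}(2) in $(G,\vf)$.
\end{proof}

For a complex signature vector $\vg$, let $w_i(\vg)$ have coordinates $\rho_u^{\vg}(j)/\rho_u^{\vf_i}(j)-1$, for $u\in V(G_i)$ and $j<b_u$. Conversely, let $\vg_i(w)$ be the vector on $G_i$ with coordinates $w$ and the same zeroth entries as $\vf_i$. Put
\[
U_i(w)=\log\frac{Z_{G_i}(\vg_i(w))}{Z_{G_i}(\vf_i)}.
\]
Let $\|\cdot\|_y$ be the supremum on $\|w\|_\infty\le y$, and let $\Pi$ keep the Taylor terms in $w$ of total degree $1,\dots,k$. By Cauchy's estimate on complex lines, each homogeneous part of a holomorphic $\varphi$ has norm at most $\|\varphi\|_y$. Hence
\begin{equation}\label{eq:projection}
\|\Pi\varphi\|_{y'}\le k\,(y'/y)^k\|\varphi\|_y\qquad(y'\ge y).
\end{equation}
Lemma~\ref{lem:zero-free}(2) gives $\|U_i\|_{\delta/2}\le n^2$, and so
\begin{equation}\label{eq:tail}
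\|U_i-\Pi U_i\|_y\le n^2(2y/\delta)^k\qquad(y\le\delta/4).
\end{equation}

\begin{lemma}\label{lem:polynomials}
Let $h_i=(1+i/L)h$ and $\eps_i=(20k)^{L-i}n^2\sigma$. Within the time of Theorem~\ref{thm:general}, we can compute rational polynomials $P_L,\dots,P_0$ with $P_i=\Pi P_i$ and $\|P_i-\Pi U_i\|_{h_i}\le\eps_i$.
\end{lemma}
\begin{proof}
\emph{The polynomial $P_L$.} In the Gibbs distribution of $(G_L,\vf_L)$,
\begin{equation}\label{eq:generating}
e^{U_L(w)}=\E\prod_u\prod_{j<d_S(u)}(1+w_{u,j}).
\end{equation}
Each nonzero coefficient of degree at most $k$ is the probability of an event determined by the edges at $k$ or fewer vertices. Enumerate the assignments to these edges. The probability of each is zero or a quotient of partition functions satisfying Condition~\ref{cond}. By Lemma~\ref{lem:centres}, Theorem~\ref{thm:bounded} and Lemma~\ref{lem:reduction}, we can compute all these coefficients in the stated time, to additive error $\eps'=\sigma/(k(4bn)^k)$.

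On $\|w\|_\infty\le1/(4bn)$, the degree-$k$ truncation of \eqref{eq:generating} is within $0.3$ of $1$. Its estimate differs from it by at most $0.3\eps'$, so their logarithms differ by at most $\eps'$. Let $P_L$ be $\Pi$ applied to the logarithm of the estimate. By \eqref{eq:projection}, $\|P_L-\Pi U_L\|_1\le\sigma$.

\emph{From $P_i$ to $P_{i-1}$.} Use Section~\ref{sec:elimination} for $(G_{i-1},\vf_{i-1})$, with $B=B_i$ and $W=V(G_i)$. Let $E_i=P_i-U_i$. For $\vg\in\cD(2\kappa)$ we have $\|w_i(\vg)\|_\infty\le8\kappa$. By \eqref{eq:projection}, \eqref{eq:tail} and the choice of $k$,
\begin{equation}\label{eq:two-radii}
\|E_i\|_{h_i}\le2\eps_i,\qquad\|E_i\|_{8\kappa}\le2k(20k)^Ln^2(32\kappa/\delta)^k\le\frac1{100}.
\end{equation}
Define the explicit function
\[
\widetilde Z(\vg)=e^{P_i(w_i(\vg))}\prod_{u\in W}g_u(0).
\]
It is a constant multiple of $\varphi Z_W$, where $\varphi(\vg)=e^{E_i(w_i(\vg))}$. Take $N_v=(\cA_v\widetilde Z/\widetilde Z)(\vf_{i-1})$. This choice is allowed: apply \eqref{eq:representation} with $A=(v)$, $z=1$ and the exact normalization, and use \eqref{eq:two-radii}. Put
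\[
\Theta(z,w)=\log\frac{\cA_B^z\widetilde Z}{\widetilde Z}\big(\vg_{i-1}(w)\big),\qquad\Theta(0,w)=0.
\]
By \eqref{eq:representation}, Lemma~\ref{lem:walk}(1) and \eqref{eq:two-radii}, $\Theta$ is holomorphic with $|\Theta|\le n+1$ for $|z|\le2$ and $\|w\|_\infty\le h_{i-1}$. Let $\Theta'$ be its Taylor polynomial in $z$ of degree $k'=\lceil\log_2((n+1)/\sigma)\rceil$. Then $|\Theta'(1,w)-\Theta(1,w)|\le\sigma$. We set
\[
P_{i-1}=\Pi\big[P_i(w_i(\vg_{i-1}(w)))+\Theta'(1,w)\big].
\]

\emph{The error.} Let $\|w\|_\infty\le h_{i-1}$, and run the sequence of Lemma~\ref{lem:walk} from $\vg_{i-1}(w)$ with $z=1$. By \eqref{eq:representation},
\[
P_i(w_i(\vg_{i-1}(w)))+\Theta(1,w)=U_{i-1}(w)+\text{constant}+\log\E[\varphi(\vg^m)].
\]
Combine Lemma~\ref{lem:concentration}(1), Lemma~\ref{lem:concentration}(3) and Lemma~\ref{lem:centres}. With probability at least $1-\sigma$,
\[
\|w_i(\vg^m)\|_\infty\le h_{i-1}+C\big(\sqrt{\gamma J}+b^2h^2/\kappa+\xi\big)\le h_{i-1}+h/L=h_i.
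\]
Passing between log-ratios and the coordinates $w$ costs $O(h^2)$, which is included in this bound. Use the first estimate in \eqref{eq:two-radii} on this event and the second off it. This gives $|\E[\varphi(\vg^m)]-1|\le4\eps_i+\sigma$, so the logarithm has modulus at most $10\eps_i$. The operator $\Pi$ removes the constant. By \eqref{eq:projection},
\[
\|P_{i-1}-\Pi U_{i-1}\|_{h_{i-1}}\le k(10\eps_i+\sigma)\le\eps_{i-1}.
\]

\emph{The cost.} Expand
\[
\cA_B^z=\sum_{S\subseteq B}z^{|S|}(1-z)^{|B\setminus S|}\prod_{v\in S}(\cA_v/N_v).
\]
Only sets with $|S|\le k'$ affect $\Theta'$. The term of such a set is obtained from the Taylor coefficients, of degree at most $b$ in each $\tau_v$, of
\[
\widetilde Z\Big(\prod_{v\in S}T_v(\tau_v)\,\vg_{i-1}(w)\Big)\Big/\widetilde Z(\vg_{i-1}(w)).
\]
This is a rational function times the exponential of a rational function that vanishes at $\tau=0$. So the numbers $N_v$ and the coefficients of $P_{i-1}$ are rational. They are found by arithmetic on power series in $O(bn)$ variables, truncated at degree $O(k+bk')$. One round therefore takes $\exp(\poly(b,k,k',\log n))$ operations, and multiplies bit lengths by a factor of the same form. There are $L$ rounds, so the total cost is as stated.
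\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
As in \eqref{eq:generating}, the coefficient of $w_{v,j}$ in $U_0$ is $\Pr[d_S(v)>j]$. The polynomial $P_0$ gives it to additive error $\eps_0/h$. So we obtain $R_v=\E[\rho_v(d_S(v))]$ to additive error $b\rho_v(0)\eps_0/h$. By Lemma~\ref{lem:bounds}(1), the relative error is at most $b(1+n\Lambda^2)\eps_0/h$. This is at most $\eps/2$ by the choice of $k$.

It remains to produce the advice. At the tilt $z=\xi/(n\Lambda)$, the numbers $z\rho_v(0)$ are valid advice by Lemma~\ref{lem:bounds}(1). Given advice at a tilt $z$, run the algorithm with accuracy $\xi/4$, and round the results to short rationals within $e^{\pm\xi/4}$. By Lemma~\ref{lem:transport}, these are valid advice at the tilt $\min\{1,(1+\xi/2)z\}$. After $O(\xi^{-1}\log(n\Lambda/\xi))$ stages we have advice at $z=1$. One more run, with accuracy $\eps$, finishes the proof.
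\end{proof}

\section{Approximate Counting}\label{sec:counting}

\begin{theorem}\label{thm:formal-holant}
There is a deterministic algorithm that takes $\eps\in(0,1)$ and an instance $\Phi=(G,\vf)$ satisfying Condition~\ref{cond} on a simple $n$-vertex graph, and outputs $\widehat Z$ with
\[
(1-\eps)Z_G(\vf)\le\widehat Z\le(1+\eps)Z_G(\vf).
\]
Its running time is at most
\[
\poly(|\Phi|)\cdot\min\Big\{\exp\big(\poly(b,\Lambda,\log(n/\eps))\big),\ (n/\eps)^{\poly(\Delta,\Lambda)}\Big\},
\]
where $\Delta$ is the maximum degree of $G$.
\end{theorem}
\begin{proof}
Truncate each signature at the degree of its vertex. This leaves $Z_G(\vf)$ unchanged and lets us assume $b\le\Delta$. Apply Lemma~\ref{lem:reduction} with the faster of the estimators in Theorems~\ref{thm:bounded} and~\ref{thm:general}.
\end{proof}

\begin{theorem}\label{thm:formal-matching}
Given a simple $n$-vertex graph of maximum degree $\Delta$, integers $0\le b_v\le b$, and $\eps\in(0,1)$, the number of $\vb$-matchings can be approximated deterministically to relative error $\eps$ in time
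\[
\min\big\{\exp(\poly(b,\log(n/\eps))),\ (n/\eps)^{\poly(\Delta)}\big\}.
\]
\end{theorem}
\begin{proof}
The indicator of $j\le b_v$ satisfies Condition~\ref{cond} with $\Lambda=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:soft}]
The signature is log-concave and bounded by a constant. Adding $j$ new edges at $v$ multiplies the weight of a set by at most $\lambda^{2j}\theta^{\binom j2}$. Hence $\Pr[d_S(v)\ge j]\le(n\lambda^2)^j\theta^{\binom j2}$. For a suitable $b=O(\log(n/\eps))$, truncating all signatures at $b$ therefore changes the partition function by relative error at most $\eps/4$. Apply Theorem~\ref{thm:formal-holant} to the truncated instance with accuracy $\eps/2$.
\end{proof}

\begin{thebibliography}{BGKNT07}\small
\bibitem[Bar16]{Bar16} A. Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.
\bibitem[BGKNT07]{BGKNT07} M. Bayati, D. Gamarnik, D. Katz, C. Nair, and P. Tetali. Simple deterministic approximation algorithms for counting matchings. In \emph{STOC}, 2007.
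\bibitem[CCZ26]{CCZ26} X. Chen, Z. Chen, and X. Zhang. Degree-free spectral independence for log-concave Holant measures. arXiv:2609.18835, 2026.
\bibitem[CFGZZ24]{CFGZZ24} X. Chen, W. Feng, H. Guo, X. Zhang, and Z. Zou. Deterministic counting from coupling independence. arXiv:2410.23225, 2024.
\bibitem[CG24]{CG24} Z. Chen and Y. Gu. Fast sampling of $b$-matchings and $b$-edge covers. In \emph{SODA}, 2024.
\bibitem[HL72]{HL72} O. J. Heilmann and E. H. Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.}, 1972.
\bibitem[HLQZ25]{HLQZ25} K. He, Z. Li, G. Qiu, and C. Zhang. FPTAS for Holant problems with log-concave signatures. In \emph{SODA}, 2025. arXiv:2407.04989.
\bibitem[HLZ16]{HLZ16} L. Huang, P. Lu, and C. Zhang. Canonical paths for MCMC: from art to science. In \emph{SODA}, 2016.
\bibitem[JS89]{JS89} M. Jerrum and A. Sinclair. Approximating the permanent. \emph{SIAM J. Comput.}, 1989.
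\bibitem[LSS19]{LSS19} J. Liu, A. Sinclair, and P. Srivastava. Fisher zeros and correlation decay in the Ising model. \emph{J. Math. Phys.}, 2019.
\bibitem[Moi19]{Moi19} A. Moitra. Approximate counting, the Lov\'asz local lemma, and inference in graphical models. \emph{J. ACM}, 2019.
\bibitem[PR19]{PR19} H. Peters and G. Regts. On a conjecture of Sokal concerning roots of the independence polynomial. \emph{Michigan Math. J.}, 2019.
\bibitem[Rag88]{Rag88} P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. Syst. Sci.}, 1988.
\bibitem[SS26]{SS26} S. Shao and K. Shi. Coupling independence implies zero-freeness. arXiv:2610.12456, 2026.
\bibitem[Wag09]{Wag09} D. G. Wagner. Weighted enumeration of spanning subgraphs with degree constraints. \emph{J. Combin. Theory Ser. B}, 2009.
\bibitem[Wei02]{Wei02} D. Weingarten. Complex probabilities on $\mathbb R^N$ as real probabilities on $\mathbb C^N$ and an application to path integrals. \emph{Phys. Rev. Lett.}, 2002.
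\bibitem[YZ26]{YZ26} Y. Yin and X. Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741, 2026.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\subsection{Marginal ratio bounds}
\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
For $0\le l\le b_v$, let $\E_l$ be the Gibbs expectation in $(G,\partial_v^l\vf)$. Put
\[
d_l=\E_l[d_S(v)],\qquad y_l=\E_l\sum_{u\in N(v)}\mathbf 1_{uv\notin S}\,\rho_u(d_S(u)),\qquad r_l=R_v(G,\partial_v^l\vf).
\]
For $l<b_v$, adding the edge $uv$ to a set that omits it shows that
\[
\E_l[\mathbf 1_{uv\in S}]=r_l\,\E_{l+1}[\mathbf 1_{uv\notin S}\,\rho_u(d_S(u))].
\]
Hence $d_l=r_ly_{l+1}$. Also $R_v\ge\rho_v(0)\Pr[d_S(v)=0]$. So $1\le\Pr[d_S(v)=0]+d_0$ gives
\begin{equation}\label{eq:lower}
\rho_v(0)\le R_v\,(1+\rho_v(0)y_1).
\end{equation}
Since $y_1\le\sum_{u\in N(v)}\rho_u(0)$, this proves (1).

Let $y=\sum_{u\in N(v)}R_u$. Apply Lemma~\ref{lem:transport} $l$ times to $\Xi(\vk)=\sum_{u\in N(v)}\rho_u(k_u)$, for which every $\Lip_w(\Xi)\le\Lambda$. Here we use that $G$ is simple. It follows that $|\E_l\Xi-y|\le l\Lambda$. The selected edges at $v$ account for at most $(b-l)\Lambda$ of $\Xi$. Thus $|y_l-y|\le b\Lambda$. Together with $R_vy_1=d_0\le b$, this proves (2).

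For (3) it suffices to show $r_l\le KR_v$ for $l<b_v$. By \eqref{eq:margin}, $d_l\le d_0$. If $y\ge2b\Lambda$, then $r_l\le d_0/y_{l+1}=R_vy_1/y_{l+1}\le3R_v$. Otherwise $y_1\le3b\Lambda$, and \eqref{eq:lower} gives $r_l\le\rho_v(0)\le(1+3b\Lambda^2)R_v$.
\end{proof}

\subsection{Zero-freeness}
\begin{proof}[Proof of Lemma~\ref{lem:zero-free}]
Assume $\eps>0$. We prove (1) by induction on the number of edges of $H$. The case of no edges is immediate.

For non-vanishing, apply \eqref{eq:edge} to any edge. Its second term is either identically zero or equals the first term times a product of two marginal ratios on $H-e$. That product has argument at most $4\eps$, so the sum is nonzero.

Now let $x=(H,\vs,v)$, and write $\ell(x)=\log(R(x;\vg)/R(x))$. If $x$ is terminal, then $|\ell(x)|\le\eps$. Otherwise we distinguish two cases according to the margin \eqref{eq:margin}. To shorten notation, absorb $\vs$ into $\vf$ and $\vg$.

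\emph{Case 1: $m(x)\le1/(16b)$.} Write
\[
Z_H(\vg)=\sum_jg_v(j)A_j(\vg),\qquad A_j(\vg)=\sum_{U\subseteq N_H(v),\,|U|=j}Z_{H-v}(\partial^U\vg).
\]
Where the denominator is positive, let $\psi(j)$ be $g_v(j)A_j(\vg)/(f_v(j)A_j(\vf))$, divided by its value at $j=0$. By induction, $\psi(j)$ is an average of numbers $e^\zeta$ with $|\zeta|\le3j\eps$. So $|\psi(j)-1|\le4b\eps$.

Let $\E$ and $\E'$ average over $j=d_S(v)$ under $\vf$ and $\partial_v\vf$. Put $\lambda(j)=\log(\rho_v^{\vg}(j)/\rho_v(j))$ for $j<b_v$. Then
\[
\frac{R(x;\vg)}{R(x)}=\frac{\E'[\psi e^\lambda]}{\E[\psi]}.
\]
The two laws are within total variation distance $m(x)$, and $b\eps\le1/200$. Hence
\[
\Big|\frac{R(x;\vg)}{R(x)}-1\Big|\le\frac{(1+4b\eps)(e^\eps-1)+8b\eps\,m(x)}{1-4b\eps}\le1.6\eps,
\]
and $|\ell(x)|\le2\eps$.

\emph{Case 2: $m(x)>1/(16b)$.} Since $\sum_ep_e\le b$, some live edge has $p\le16b^2(p-p')$. For this edge put
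\[
(q_0,q_1,q_2)=(1-p,\ p',\ p-p'),\qquad(\zeta_0,\zeta_1,\zeta_2)=(\ell(x_0),\ \ell(x_1),\ -\ell(x_2)),
\]
with $\zeta_1=0$ if $x_1$ is not a state. By induction, $|\zeta_i|\le2\eps$. Let $w=\zeta_0-\zeta_2$ and $w'=\zeta_1-\zeta_2$, and define $\chi_p(w)=\log(1-p+pe^w)-pw$. For $|w|\le4\eps$ we have $|\chi_p''(w)|\le2p(1-p)$, and so $|\chi_p(w)|\le p(1-p)|w|^2$. The recursion \eqref{eq:recursion} reads
\[
\ell(x)=\sum_iq_i\zeta_i+\chi_{p'}(w')-\chi_p(w).
\]
The variance of the three-point distribution is
\[
\mathcal V=q_0q_1|w-w'|^2+q_0q_2|w|^2+q_1q_2|w'|^2.
\]
Therefore $|\sum_iq_i\zeta_i|\le\sqrt{4\eps^2-\mathcal V}\le2\eps-\mathcal V/(4\eps)$. On the other hand, using $|w'|^2\le2|w|^2+2|w-w'|^2$ and $q_1\le p$,
\begin{align*}
|\chi_p(w)|+|\chi_{p'}(w')|&\le q_0p|w|^2+q_1(q_0+q_2)|w'|^2\\
&\le3q_0p|w|^2+q_1q_2|w'|^2+2q_0q_1|w-w'|^2\le48b^2\mathcal V.
\end{align*}
Since $1/(4\eps)\ge50b^2$, we get $|\ell(x)|\le2\eps$. This proves (1).

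For (2), use the product in Lemma~\ref{lem:reduction}. Each of its factors changes by a multiplier $1-p+pe^\zeta$ with $p\in[0,1]$ and $|\zeta|\le4\eps$. The principal logarithm of such a multiplier has modulus at most $1$.

For (3), $\ell(x)$ is holomorphic in the log-ratios and bounded by $2\delta$ on the polydisc of radius $\delta$. By Cauchy's estimate it is $4$-Lipschitz on the polydisc of radius $\delta/2$. Finally $4e^{2\delta}\le5$.
\end{proof}

\subsection{Partitioning the light vertices}
\begin{proof}[Proof of Lemma~\ref{lem:partition}]
We use the method of conditional expectations~\cite{Rag88}. Put $\pi_0=0$ and $\pi_i=(1+\beta)^{i-L}$ for $i\geq1$. Assign each light vertex independently to $B_i$ with probability $\pi_i-\pi_{i-1}$. Let $t^*=\gamma/\Lambda$. For each $u$ and $i$ consider the two products
\[
\prod_{v\in B_i\cap N(u)}(1+t_v/t^*),\qquad\prod_{v\in(B_1\cup\dots\cup B_i)\cap N(u)}(1-t_v/(2t^*)).
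\]
Divide each product by its expectation and add them all. The sum has expectation at most $2nL$. Its conditional expectations are explicit rationals, so we can assign the vertices one at a time without increasing them. At the end, each product is at most $2nL$ times its expectation.

Let $y_u$ be the sum of $t_v$ over the light neighbours of $u$. The two expectations are at most $\exp((\pi_i-\pi_{i-1})y_u/t^*)$ and $\exp(-\pi_iy_u/(2t^*))$. On $[0,1]$ we have $1+s\ge2^s$ and $1-s/2\ge2^{-s}$. Our parameters satisfy $t^*\log_2(2nL)\le\beta/\Lambda$. It follows that
\[
x_{u,i}\le2(\pi_i-\pi_{i-1})y_u+\beta/\Lambda,\qquad\sum_{j\le i}x_{u,j}\ge\pi_iy_u/2-\beta/\Lambda.
\]
For $i=1$, the bounds $\pi_1\le\beta/n$ and $y_u\le n/\Lambda$ give $x_{u,1}\le3\beta/\Lambda$. For $i\ge2$ we have $\pi_i-\pi_{i-1}=\beta\pi_{i-1}$, and so
\[
x_{u,i}\le4\beta\Big(\sum_{j<i}x_{u,j}+\frac\beta\Lambda\Big)+\frac\beta\Lambda\le4\beta\Big(\frac1\Lambda+\sum_{j<i}x_{u,j}\Big).
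\]
Since $4\beta=\eta/(5b)$, the lemma follows.
\end{proof}

\end{document}
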